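# The multifractal spectrum of the harmonic measure in critical Galton–Watson trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider the harmonic measure on generation $n$ of a critical Galton–Watson tree whose offspring law is attracted to a stable law of index $\alpha\in(1,2]$. Lin proved that a uniform vertex has mass $n^{-\lambda_\alpha+o(1)}$. We find the exact large deviation exponents and the Gaussian fluctuations in this theorem. We also determine the number of vertices of mass about $n^{-a}$ in a typical tree, and the exponents of the largest and smallest masses.

## 1. Results

Let $\rho$ be an offspring law with mean one and $\rho(1)\ne1$, such that
$$\sum_k\rho(k)r^k=r+(1-r)^\alpha L(1-r),$$
where $\alpha\in(1,2]$ and $L$ is slowly varying at $0$. Put $m=1/(\alpha-1)$ and $\kappa=m+1$.

Condition a $\rho$-Galton–Watson tree to reach generation $n$, an event of probability $q_n$. We call the $Z_n$ vertices of generation $n$ *leaves*. Let $\mu_n$ be the hitting distribution of the leaves for simple random walk started at the root, and set
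$$d_n(v)=-\log\mu_n(v)/\log n .$$
Let $\Omega_n$ be a uniform leaf and $\Sigma_n$ a leaf sampled from $\mu_n$.

### Previous results

Two laws of large numbers are known. In probability,
$$d_n(\Sigma_n)\to\beta_\alpha<m,\qquad d_n(\Omega_n)\to\lambda_\alpha>m. \tag{1}$$
The first is due to Curien and Le Gall [CLG] for finite variance, and to Lin [L1] in general. The second is due to Lin: see [L2] for finite variance and [L3, Theorem 1] in general. Both [CLG] and [L2] describe these as steps towards a full multifractal analysis of $\mu_n$. To my knowledge, (1) is the best result available, even for finite variance.

### The pressure function

Let $\mathcal C\ge1$ be the limiting conductance of [CLG, L1]. Its law is the unique solution of
$$\mathcal C\overset{d}{=}\Big(U+\frac{1-U}{\mathcal C_1+\dots+\mathcal C_N}\Big)^{-1}. \tag{2}$$
Here $U$ is uniform on $[0,1]$, the $\mathcal C_i$ are copies of $\mathcal C$, the integer $N\ge2$ has generating function $((1-r)^\alpha-1+\alpha r)/(\alpha-1)$, and all are independent. Let $B\geq1$ be independent of these, with generating function $1-(1-r)^{\alpha-1}$. Put
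$$J=\mathcal C_1+\dots+\mathcal C_B,\qquad \tau_x(y)=\frac{y}{1+xy}.$$
Let $s_\alpha=\alpha-1$ for $\alpha<2$, and $s_2=\infty$. For $s<s_\alpha$ and $y\in[0,1]$ define
$$G_sg(y)=\mathbb E\big[(1+Jy)^sg(\tau_Jy)\big],\qquad \mathcal L_sg=(1-y)g'+\kappa(G_sg-g).$$

**Proposition 1.**

(a) For each $s<s_\alpha$ there is a unique real number $\Lambda(s)$ for which $\mathcal L_sh_s=\Lambda(s)h_s$ has a strictly positive solution $h_s\in C^1[0,1]$. With the normalization $h_s(1)=1$, both $\Lambda$ and $s\mapsto h_s\in C^1[0,1]$ are real analytic.

(b) We have $\Lambda''>0$, $\Lambda(0)=0$ and $\Lambda(-\infty)=-\kappa$. The range of $\Lambda'$ is $(0,\infty)$.

(c) We have $\Lambda(-1)=-m$, $\Lambda'(-1)=\beta_\alpha$ and $\Lambda'(0)=\lambda_\alpha$.

The function $\Lambda$ depends only on $\alpha$. Let
$$s_\rho=\sup\Big\{s:\sum_k k^{1+s}\rho(k)<\infty\Big\},\qquad a_\rho=\lim_{s\uparrow s_\rho}\Lambda'(s)>\lambda_\alpha .$$
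Then $s_\rho=\alpha-1$ if $\alpha<2$, and $s_\rho\ge1$ if $\alpha=2$. For $a\ge0$ define
$$\Gamma(a)=\sup_{s<s_\rho}\big(sa-\Lambda(s)\big),\qquad f(a)=m-\Gamma(a),$$
$$H(a)=\sup_{s<s_\rho}\big(sa-\max(\Lambda(s),-1)\big).$$
These functions are finite and continuous. The function $f$ is concave. It is analytic and strictly concave on $(0,a_\rho)$, and affine with slope $-s_\rho$ on $[a_\rho,\infty)$. It satisfies $f(0)=-1$ and has maximum $f(\lambda_\alpha)=m$. Hence $\{f>0\}=(a_-,a_+)$, where
$$0<a_-=\sup_{s<0}\frac{m+\Lambda(s)}s,\qquad a_+=\inf_{0<s<s_\rho}\frac{m+\Lambda(s)}s<\infty .$$

Lower bounds beyond $a_\rho$ use a weak regularity condition:

**(T)** The limit of $\log\rho([k,\infty))/\log k$ exists in $[-\infty,0]$.

The limit is then $-1-s_\rho$. Put $a^*=\infty$ if (T) holds, and $a^*=a_\rho$ otherwise. If $\alpha<2$, or if $\rho$ has all moments, then (T) is automatic and $a_\rho=a^*=\infty$.

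### New results

**Theorem 1 (large deviations).** For every interval $A\subset[0,a^*)$ with nonempty interior,
$$\mathbb P(d_n(\Omega_n)\in A)=n^{-\inf_AH+o(1)},$$
$$\mathbb P(d_n(\Sigma_n)\in A)=n^{-\inf_{a\in A}(a-f(a))+o(1)} .$$
The upper bounds hold for every interval $A\subset[0,\infty)$.

In particular, with no assumption beyond those of [L3], for $0<\delta<\min(\lambda_\alpha,a^*-\lambda_\alpha)$,
$$\mathbb P\big(n^{-\lambda_\alpha-\delta}\le\mu_n(\Omega_n)\le n^{-\lambda_\alpha+\delta}\big)=1-n^{-c(\delta)+o(1)},$$
where $c(\delta)=\min\{H(\lambda_\alpha-\delta),H(\lambda_\alpha+\delta)\}>0$.

**Theorem 2 (multifractal spectrum).** Let $N_n(A)=\#\{v:d_n(v)\in A\}$. The following limits hold in probability.

(i) If $A\subset[0,a^*)$ is an interval whose interior meets $(a_-,a_+)$, then
$$\frac{\log N_n(A)}{\log n}\to\sup_Af.$$

(ii) $\min_vd_n(v)\to a_-$. That is, the largest mass is $n^{-a_-+o(1)}$.

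(iii) Under (T), $\max_vd_n(v)\to a_+$, and for every real $t$,
$$\frac1{\log n}\log\sum_v\mu_n(v)^t\to\max_{a_-\le a\le a_+}\big(f(a)-ta\big).$$

**Theorem 3 (central limit theorem).** Let $\sigma^2=\Lambda''(0)>0$ and $b_n=-q_n\mathbb E\sum_v\log\mu_n(v)$. Then $b_n\sim\lambda_\alpha\log n$, and for every real $x$,
$$\frac1{Z_n}\#\big\{v:-\log\mu_n(v)\le b_n+x\sigma\sqrt{\log n}\big\}\to\Phi(x)$$
in probability, where $\Phi$ is the standard normal distribution function. In particular, $(\log\mu_n(\Omega_n)+b_n)/\sqrt{\log n}$ converges in law to $\mathcal N(0,\sigma^2)$.

The constants $\beta_2$, $\lambda_2$, $a_-$ and $\sigma$ are the same for all laws of finite variance. The exponent of the smallest mass is not.

**Corollary 4.** There is $p_c\in(2,\infty)$ with the following property. For laws with $\rho([k,\infty))=k^{-p+o(1)}$ and $p>2$, the exponent $a_+$ is strictly decreasing in $p\in(2,p_c]$ and constant for $p\ge p_c$.

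We do not claim that $b_n$ can be replaced by $\lambda_\alpha\log n$ in Theorem 3, and we do not treat Hausdorff spectra of the continuum model.

### Method

We use the size-biased spine [LPP], read backwards from the leaf as in [L2, L3]. Along it, $1/\mu_n$ is an entry of a product of independent matrices. Transfer operators for such products are classical; see [Le] and [Te]. Lemma 4 uses the Gärtner–Ellis tilting argument, and Lemma 8 uses an embedded branching process, as for branching random walks [Bi].

The obstacle to the latter method is that the way mass splits at a vertex depends on its entire subtree. A deterministic locality estimate, Lemma 6, removes this obstacle.

Throughout, "whp" means with probability tending to one, $s^+=\max(s,0)$, and $C$ denotes constants that may change from line to line.

## 2. The spine

Deleting the vertices with no leaf among their descendants does not change $\mu_n$. Let $\mathsf T_n$ be the resulting *reduced tree*. The *level* of a vertex is $n$ minus its generation, so leaves have level $0$. Given the levels $\ge l$, the subtrees rooted at level $l$ are independent copies of $\mathsf T_l$. Edges have unit resistance.

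Let $c_j$ be the conductance between the leaves of $\mathsf T_{j-1}$ and an extra vertex joined to its root. Then $1/j\le c_j\le1$. Let $\mathbb P(\widehat N=k)=k\rho(k)$. Given $\widehat N$, let $B_j$ be binomial with parameters $(\widehat N-1,q_{j-1})$. Put $p_j=\mathbb P(B_j\ge1)$.

We use the following known facts.

* **(F1)** [Sl] The sequence $q_n$ is regularly varying with index $-m$, and $q_n\asymp1/n$ if the variance is finite. The variables $q_nZ_n$ converge in law to some $W>0$ with $\mathbb EW=1$. Since $\mathbb E[q_nZ_n]=1$, they are uniformly integrable.
* **(F2)** [L3, Proposition 10] The variables $jc_j$ converge in law to $\mathcal C$.
* **(F3)** [L3, proof of Lemma 13, and Lemmas 17–18] We have $p_j\sim\kappa/j$. Conditioned on $B_j\ge1$, the variables $B_j$ converge in law to $B$ and have bounded moments of each order in $(0,\alpha-1)$.

Let $v=u_0,u_1,\dots,u_n$ be the path from a leaf to the root. Let $J_j/j$ be the conductance from $u_j$ to the leaves through the children other than $u_{j-1}$. Let $\zeta_j$ be the number of leaves descending from those children. The many-to-one formula [LPP] states that, for $\Psi\ge0$,
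$$q_n\,\mathbb E\sum_v\Psi\big((J_j(v),\zeta_j(v))_{j\le n}\big)=\mathbb E\,\Psi\big((J_j,\zeta_j)_{j\le n}\big). \tag{3}$$
On the right, the pairs $(J_j,\zeta_j)$ are independent, and the $j$th is a sum of $B_j$ independent copies of $(jc_j,Z_{j-1})$. Their laws do not depend on $n$. The number of leaves becomes $\widehat Z_n=1+\sum_{j\le n}\zeta_j$.

Ground the leaves and inject current at the root so that a unit current enters $v$. Let $V_j$ be the voltage at $u_j$ and $I_j$ the total current through $u_j$. Then $V_0=0$, $I_0=1$ and
$$V_j=V_{j-1}+I_{j-1},\qquad I_j=I_{j-1}+J_jV_j/j .$$
The hitting distribution is the normalized current [LP, Chapter 2], so $\mu_n(v)=1/I_n$.

Put $Y_j=V_j/(jI_j)$ for $j\ge1$, and $Y_0=1$. The recursion becomes
$$Y_j^-=Y_{j-1}+\frac{1-Y_{j-1}}j,\qquad \frac{I_j}{I_{j-1}}=1+J_jY_j^-,\qquad Y_j=\tau_{J_j}(Y_j^-). \tag{4}$$
Thus $Y_j\in[0,1]$ and $Y_j^-\in[1/j,1]$.

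Write $I_{l,n}(y)$ for the value of $I_n/I_l$ when (4) is started from $Y_l=y$. It depends only on $y,J_{l+1},\dots,J_n$. Since the recursion for $(V,I)$ is linear, it is affine in $y$ with nonnegative coefficients.

**Lemma 2.** For $0<s<s_\rho$ and $0<r<\alpha-1$,
$$\mathbb EJ_j^s\le C/j,\qquad \mathbb E(q_j\zeta_j)^r\le C/j. \tag{5}$$
If $\Psi$ is continuous on $[0,1]\times[1,\infty)$ and $|\Psi(y,x)|\le Cx^s$ for some $s<s_\rho$, then
$$j\,\mathbb E[\Psi(y,J_j);J_j>0]\to\kappa\,\mathbb E\Psi(y,J)\quad\text{uniformly in }y. \tag{6}$$

*Proof.* We first show that $q_nZ_n$ is bounded in $L^s$ if $s=1$ or $1<s<s_\rho$. The case $s=1$ is clear. In the other case the variance is finite, so it suffices to prove $\mathbb EX_k^s\le Ck^{s-1}$ for the unconditioned generation sizes $X_k$.

For $s\le2$, interpolate between the first two moments. For $s>2$, put $E=X_{k+1}-X_k$. Taylor's formula gives
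$$X_{k+1}^s\le X_k^s+sX_k^{s-1}E+C(X_k^{s-2}E^2+|E|^s).$$
By the Marcinkiewicz–Zygmund inequality, $\mathbb E[X_{k+1}^s\mid X_k]\le X_k^s+CX_k^{s-1}$. The claim follows by induction on $\lceil s\rceil$.

Let $D$ be the number of vertices of $\mathsf T_{j-1}$ at level $l=\lfloor j/2\rfloor$. Shorting each level gives $jc_j\le2D$. Also $D=\mathbb E[q_lZ_{j-1}\mid D]$ and $q_l\le Cq_{j-1}$. So $jc_j$ is bounded in $L^s$ for the same values of $s$.

For exponents below $\alpha-1$, (5) now follows from (F3) and Jensen's inequality given $B_j$. The remaining case is $\alpha=2$ and $1\le s<s_\rho$. There Minkowski's inequality and the bound $B_j^s\le\widehat N^{s-1}B_j$ give
$$\mathbb EJ_j^s\le C\,\mathbb EB_j^s\le Cq_{j-1}\mathbb E\widehat N^s\le C/j.$$

By (F2) and (F3), $J_j$ conditioned to be positive converges in law to $J$. This gives (6): the function $\Psi$ is uniformly continuous on compact sets, and (5) with a larger exponent gives uniform integrability. ∎

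We need three properties of $J$.

* $\mathbb EJ^s<\infty$ for $s<s_\alpha$. Apply Fatou's lemma to (5), for a law $\rho$ with $s_\rho=s_\alpha$.
* If $\alpha<2$, then $\mathbb EJ^{\alpha-1}=\infty$. Indeed $J\ge B$, and $\sum_k\mathbb P(B>k)r^k=(1-r)^{\alpha-2}$ gives $\mathbb P(B>k)\asymp k^{1-\alpha}$.
* The support of $J$ is $[1,\infty)$. Given the sum $S$ in (2), the right side of (2) has support $[1,S]$. Since $N\ge2$, the support of $\mathcal C$ must be $[1,\infty)$. Finally $\mathbb P(B=1)>0$.

## 3. The pressure: proof of Proposition 1(a) and (b)

**Construction.** For $\operatorname{Re}z>0$ put
$$\mathcal R_zg(y)=\int_0^\infty e^{-zt}g\big(1-(1-y)e^{-t}\big)\,dt .$$
For $g\in C[0,1]$, this is the unique bounded solution $u$ of
$$zu-(1-y)u'=g\quad\text{on }[0,1). \tag{7}$$
Since $\tau_Jy\le1/2$, the operator $\mathcal K_{s,z}=\kappa\mathcal R_zG_s$ maps $C[0,\frac12]$ to $C[0,1]$. By restriction it acts on $C[0,\frac12]$, where it is compact by (7) and the Arzelà–Ascoli theorem. It is holomorphic in $(s,z)$ for $\operatorname{Re}s<s_\alpha$ and $\operatorname{Re}z>0$.

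Let the parameters be real. If $g\ge0$ is nonzero, then $G_sg(1)>0$, because $\tau_J(1)$ has support $[0,\frac12]$. Hence $\mathcal K_{s,z}g>0$ everywhere.

By the strong Krein–Rutman theorem [De, §19], the spectral radius $r(s,z)$ is an algebraically simple eigenvalue. It has a strictly positive eigenfunction $h$ and a positive eigenfunctional $\pi$, and no other eigenvalue has a positive eigenfunction. By perturbation theory for simple eigenvalues [Ka, Chapter VII], $r$ and the normalized $h$ are analytic, and
$$\partial_zr=\pi(\partial_z\mathcal K_{s,z}h)/\pi(h)<0.$$
Moreover,
$$\min\mathcal K_{s,z}1\le r(s,z)\le\max\mathcal K_{s,z}1, \tag{8}$$
so $r(s,z)\asymp1/z$ for fixed $s$. Thus $r(s,z)=1$ has a unique solution $z(s)>0$, which is analytic in $s$.

Put $\Lambda(s)=z(s)-\kappa$, and extend the eigenfunction to $[0,1]$ by $h_s=\kappa\mathcal R_{z(s)}G_sh_s$. By (7), $\mathcal L_sh_s=\Lambda(s)h_s$ on $[0,1)$.

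**Regularity and uniqueness.** By (7), $\mathcal K_{s,z}$ is bounded into $C^1[0,\frac34]$. If $g\in C^1[0,\frac12]$, then $G_sg\in C^1[\frac12,1]$, because $J/(1+Jy)\le2$ there. On that interval $(\mathcal R_zG_sg)'=\mathcal R_{z+1}(G_sg)'$. So $\mathcal K_{s,z}^2$ is a locally bounded, hence holomorphic, family of operators into $C^1[0,1]$. This gives the stated regularity of $h_s$.

Conversely, let $h$ be a positive $C^1$ solution of $\mathcal L_sh=(z-\kappa)h$. Evaluating at $y=1$ gives $z>0$. Then (7) gives $h=\mathcal K_{s,z}h$, so $z=z(s)$. This proves (a). In particular $h_0=1$ and $\Lambda(0)=0$.

**Strict convexity.** Let $\phi=\partial_s\log h_s$ and $\chi=\partial_s^2\log h_s$. Put
$$\omega=(1+Jy)^s\frac{h_s(\tau_Jy)}{h_s(y)},\qquad F(y,x)=\log(1+xy)+\phi(\tau_xy)-\phi(y),$$
and $\nu(y)=\kappa\,\mathbb E[\omega F(y,J)^2]$. The eigenvalue equation reads $(1-y)(\log h_s)'+\kappa\mathbb E[\omega-1]=\Lambda(s)$. Differentiating once and twice in $s$ gives
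$$(1-y)\phi'(y)+\kappa\,\mathbb E[\omega F(y,J)]=\Lambda'(s), \tag{9}$$
$$(1-y)\chi'(y)+\kappa\,\mathbb E\big[\omega\,(\chi(\tau_Jy)-\chi(y))\big]+\nu(y)=\Lambda''(s). \tag{10}$$
Since $J$ is unbounded, $\nu(1)>0$.

Suppose $\Lambda''(s)\le0$. Then (10) gives $(1-y)\chi'\le C(\chi-\min\chi)$. By Gronwall's lemma, $\chi$ is constant to the right of any minimum point, so $1$ is a minimum point. Now (10) at $y=1$ gives $\Lambda''(s)\ge\nu(1)>0$, a contradiction.

**Endpoints.** For fixed $z>0$ and $s\to-\infty$,
$$\mathcal K_{s,z}1\le\kappa\int_0^\infty e^{-zt}(2-e^{-t})^s\,dt\to0.$$
Hence $z(s)\to0$, that is, $\Lambda(-\infty)=-\kappa$. By convexity, $\Lambda'(-\infty)=0$.

For $s\ge0$, use (8) and restrict the integral defining $\mathcal R_z$ to $t\ge\log2$. This gives
$$z(s)2^{z(s)}\ge\kappa\,\mathbb E(1+J/2)^s .$$
If $\alpha<2$, the right side diverges as $s\uparrow\alpha-1$. If $\alpha=2$, it grows faster than any exponential in $s$, so $z(s)/s\to\infty$. In both cases $\Lambda'(s)\to\infty$ as $s\uparrow s_\alpha$. ∎

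Part (c) is proved in Sections 4 and 5.

## 4. Estimates along the spine

Write $y_j=y+(1-y)/j$ and
$$P_j^sg(y)=\mathbb E\big[(1+J_jy_j)^sg(\tau_{J_j}y_j)\big].$$
Let $s<s_\rho$ and $g\in C^1[0,1]$. Separating the event $\{J_j=0\}$ and using (6), we get
$$P_j^sg=g+\frac1j\big(\mathcal L_sg+o(1)\big)\quad\text{uniformly on }[0,1]. \tag{11}$$

**Lemma 3.** For $s<s_\rho$ and $\varepsilon>0$ there is $C$ such that, for all $1\le l\le n$ and $y\in[0,1]$,
$$C^{-1}(n/l)^{\Lambda(s)-\varepsilon}\le\mathbb E\,I_{l,n}(y)^s\le C(n/l)^{\Lambda(s)+\varepsilon}.$$
In particular, $\mathbb EI_n^s=n^{\Lambda(s)+o(1)}$.

*Proof.* By (11), $P_j^sh_s/h_s=1+(\Lambda(s)+o(1))/j$ uniformly. For each fixed $j$ this ratio is bounded away from $0$ and $\infty$. By (4), for the recursion started from $Y_l=y$,
$$\mathbb E[I_{l,n}(y)^sh_s(Y_n)]=P^s_{l+1}\cdots P^s_nh_s(y).$$
The operators are positive and $h_s\asymp1$, so the bounds follow by multiplication. For the last assertion use $I_n=(1+J_1)I_{1,n}(Y_1)$. ∎

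Since $\mu_n$ has total mass one, (3) gives $\mathbb EI_n^{-1}=q_n$. Therefore $\Lambda(-1)=-m$.

**Lemma 4.** Let $0<a<a_\rho$ and $\delta>0$. If $x=n/l$ is large enough, then for all $l\ge1$ and $y\in[0,1]$,
$$\mathbb P\Big(x^{a-\delta}\le I_{l,n}(y)\le x^{a+\delta},\ \ q_n\sum_{j=l+1}^n\zeta_j\le x^\delta\Big)\ge x^{-\Gamma(a)-\delta}.$$

*Proof.* Choose $s<s_\rho$ with $\Lambda'(s)=a$. Write $I=I_{l,n}(y)$ and $d\mathbb Q=I^s\,d\mathbb P/\mathbb EI^s$. Fix $\eta\in(0,\delta)$ with $|s|\eta<\delta/2$. For small $t>0$, Lemma 3 gives
$$\mathbb Q(I>x^{a+\eta})\le Cx^{\Lambda(s+t)-\Lambda(s)-t(a+\eta)+2\varepsilon}.$$
The exponent is negative if $t$, and then $\varepsilon$, are small. In the same way $\mathbb Q(I<x^{a-\eta})\to0$, uniformly in $l$ and $y$.

For small $r\in(0,1)$, Hölder's inequality on $\{J_j>0\}$ and (5) give $\mathbb E[(1+J_j)^{s^+}(q_j\zeta_j)^r]\le C/j$. We also have
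$$I^s\le I_{l,j-1}(y)^s(1+J_j)^{s^+}I_{j,n}(Y_j)^s.$$
Independence and Lemma 3 then give $\mathbb E_{\mathbb Q}(q_j\zeta_j)^r\le Cx^{2\varepsilon}/j$. Since $q_n\le q_j$ and $r<1$,
$$\mathbb Q\Big(q_n\sum_{j=l+1}^n\zeta_j>x^\delta\Big)\le Cx^{2\varepsilon-r\delta}\log x,$$
which tends to $0$ for small $\varepsilon$.

So the event of the lemma, with the tighter window $x^{a\pm\eta}$ for $I$, has $\mathbb Q$-probability at least $1/2$. Its $\mathbb P$-probability is at least $\frac12x^{-sa-|s|\eta}\,\mathbb EI^s$. Conclude by Lemma 3 and the identity $\Gamma(a)=sa-\Lambda(s)$. ∎

Suppose that (T) holds and $s_\rho<\infty$. Then $\mathbb P(\widehat N\ge x)=x^{-s_\rho+o(1)}$: the lower bound is $x\rho([x,\infty))$, and the upper bound is Markov's inequality. Binomial thinning with a fixed positive parameter preserves tail exponents, by the law of large numbers. So for fixed $j\geq1$ and $0<b<b'$,
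$$\begin{aligned}\mathbb P(n^b\le B_j\le n^{b'})&=n^{-s_\rho b+o(1)},\\ \mathbb P(n^b\le\text{root degree of }\mathsf T_j\le n^{b'})&=n^{-(1+s_\rho)b+o(1)}.\end{aligned} \tag{12}$$

**Lemma 5.** Let $0<a<a^*$ and $\delta>0$. For large $n$,
$$\mathbb P\big(n^{a-\delta}\le I_n\le n^{a+\delta},\ q_n\widehat Z_n\le n^\delta\big)\ge n^{-\Gamma(a)-\delta}.$$

*Proof.* If $a<a_\rho$, restrict $J_1=\zeta_1=B_1$ to a bounded set of positive probability. Then apply Lemma 4 with $l=1$ and $\delta/2$.

Otherwise (T) holds and $s_\rho<\infty$. Choose $a'<a_\rho$ so close to $a_\rho$ that $b=a-a'$ satisfies $\Gamma(a')+s_\rho b<\Gamma(a)+\delta/4$. Fix $l$ with $(b+\delta/4)/l<m$. For each $j\le l$ require
$$n^{b/l}\le B_j\le n^{(b+\delta/4)/l},\qquad \zeta_j\le2B_j/q_{j-1}.$$
By (12) and Markov's inequality given $B_j$, this event has probability $n^{-s_\rho b+o(1)}$. On it, $q_n\widehat Z_l=o(1)$, and (4) gives $B_j/l\le I_j/I_{j-1}\le2lB_j$. Hence $C^{-1}n^b\le I_l\le Cn^{b+\delta/4}$. Now apply Lemma 4 to the remaining levels, with $a'$ and $\delta/4$. ∎

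## 5. Proof of Theorem 1

**The leaf $\Sigma_n$.** By (3),
$$\mathbb P(d_n(\Sigma_n)\in A)=q_n^{-1}\,\mathbb E[I_n^{-1};\ \log I_n/\log n\in A].$$
Also $\mathbb E\mu_n(\Sigma_n)^{-s-1}=q_n^{-1}\mathbb EI_n^s=n^{m+\Lambda(s)+o(1)}$ for $s<s_\rho$. Chernoff's inequality gives the upper bound, with rate
$$\sup_{s<s_\rho}\big((s+1)a-m-\Lambda(s)\big)=a-f(a).$$
The lower bound follows from Lemma 5 at interior points of $A$, and the continuity of $f$.

**The leaf $\Omega_n$: upper bound.** By (3),
$$\mathbb P(d_n(\Omega_n)\in A)=\mathbb E\big[(q_n\widehat Z_n)^{-1};\ \log I_n/\log n\in A\big]. \tag{13}$$
By Chernoff's inequality it suffices to prove, for $s<s_\rho$, that
$$\mathbb E\big[I_n^s/(q_n\widehat Z_n)\big]\le n^{\max(\Lambda(s),-1)+o(1)}. \tag{14}$$

Fix $\varepsilon>0$. For a constant $c>0$, call $j$ *heavy* if $q_j\zeta_j\ge c$. Given $J_j>0$, the variable $\zeta_j$ dominates a copy of $Z_{j-1}$. So by (F1),
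$$\limsup_j\mathbb P(j\text{ is not heavy}\mid J_j>0)\le\mathbb P(W\le c).$$
By Hölder's inequality and (5), we can choose $c$ so small that, for large $j$,
$$\mathbb E[(1+J_j)^{s^+};\ j\text{ is not heavy}]\le1-(\kappa-\varepsilon)/j .$$

Suppose $l$ is the largest heavy index in $[1,n]$. Then $J_l>0$ and $\widehat Z_n\ge c/q_l$. Also $I_n^s\le I_{l-1}^s\prod_{j=l}^n(1+J_j)^{s^+}$. By independence, this case contributes to (14) at most
$$C\,\frac{q_l}{q_n}\cdot l^{\Lambda(s)+\varepsilon}\cdot\frac1l\cdot(n/l)^{-\kappa+\varepsilon}\le\frac Cl\,n^{\max(\Lambda(s),-1)+2\varepsilon}.$$
Here we used Potter's bound $q_l/q_n\le C(n/l)^{m+\varepsilon}$ and $m-\kappa=-1$. The case of no heavy index contributes at most $Cq_n^{-1}n^{-\kappa+\varepsilon}\le Cn^{-1+2\varepsilon}$. Summing over $l$ proves (14).

**The leaf $\Omega_n$: lower bound.** Let $s_c<0$ solve $\Lambda(s_c)=-1$, and put $a_c=\Lambda'(s_c)$. Then
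$$H(a)=1+s_ca\quad(a\le a_c),\qquad H(a)=\Gamma(a)\quad(a\ge a_c).$$
Let $a$ be an interior point of $A$. If $a\ge a_c$, then (13) and Lemma 5 give the lower bound $n^{-H(a)-o(1)}$.

If $a<a_c$, put $\theta=a/a_c$ and $l=\lfloor n^\theta\rfloor$. Take the event of Lemma 5 for $(l,a_c)$, and require also $J_{l+1}=\dots=J_n=0$. The second requirement is independent of the first and has probability $n^{-\kappa(1-\theta)+o(1)}$. On the intersection, $I_n=I_l$ and $(q_n\widehat Z_n)^{-1}\ge l^{-\delta}q_l/q_n$. Letting $\delta\to0$, we obtain from (13) a lower bound with rate
$$\theta\,\Gamma(a_c)+(1-\theta)(\kappa-m)=1+s_ca .$$
Continuity of $H$ completes the proof. ∎

Theorem 1 implies $d_n(\Omega_n)\to\Lambda'(0)$ and $d_n(\Sigma_n)\to\Lambda'(-1)$ in probability. Comparison with (1) completes the proof of Proposition 1(c).

## 6. Proof of Theorem 2

By (3), Lemma 3 and Chernoff's inequality, every interval $A\subset[0,\infty)$ satisfies
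$$\mathbb EN_n(A)\le n^{\sup_Af+o(1)}. \tag{15}$$
Markov's inequality gives the upper bound in (i). It also shows that, for each $\delta>0$, whp every $d_n(v)$ lies in $[a_--\delta,a_++\delta]$. It remains to produce enough leaves of each size.

### Preliminaries

For any vertex $w$, let $\mu_n(w)$ be the total mass of the leaves descending from $w$. If $w$ descends from $u$, put $\mu(w|u)=\mu_n(w)/\mu_n(u)$. This ratio depends only on the subtree of $u$. If $w=u_k$ and $u=u_{k'}$, then
$$-\log\mu(w|u)=\log I_{k,k'}(Y_k)=\sum_{j=k+1}^{k'}\log(1+J_jY_j^-). \tag{16}$$
Here $J_jY_j^-$ is a ratio of two conductances from $u_j$ to the leaves: the one through the other children, divided by the one through $u_{j-1}$.

The vector $(Y_k,J_{k+1},\dots,J_n)$ is the same for all leaves below a given vertex $w$ of level $k$. Let $\Psi\ge0$ be a function of this vector. Apply (3) to $\Psi/\widehat Z_k$, and use $\mathbb E[1/\widehat Z_k]=q_k$, which also follows from (3). With $\psi(y)=\mathbb E\Psi(y,J_{k+1},\dots,J_n)$, we get
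$$\frac{q_k}{q_n}\inf_y\psi(y)\le\mathbb E\sum_{w\text{ at level }k}\Psi(w)\le\frac{q_k}{q_n}\sup_y\psi(y). \tag{17}$$

**Lemma 6 (locality).** Let $M\ge2$ be an integer and $\gamma=M/(M-1)$. Let $w$ be at level $k$, and let $u$ be an ancestor of $w$ above level $Mk$. Suppose that the ancestors of $w$ at levels $k+1,\dots,Mk$ have one child each. Replace all subtrees rooted at level $k$ by arbitrary reduced trees of height $k$. Then $-\log\mu(w|u)$ is multiplied by a factor in $[\gamma^{-2},\gamma^2]$.

*Proof.* Take any reduced tree of height $j>k$. Let $R$ and $R'$ be the resistances from its root to levels $0$ and $k$. We claim that
$$R'\le R\le\frac j{j-k}R' .$$
The first inequality follows by shorting. For the second, take the unit current flow to level $k$. It is nonnegative and only splits as it descends. So the energies of its $j-k$ successive layers are nonincreasing, and the last is at most $R'/(j-k)$. Continue the flow along a single path below each vertex of level $k$. This adds energy at most $kR'/(j-k)$, and Thomson's principle proves the claim.

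The replacement does not affect $R'$. Hence, for $j>Mk$, each of the two conductances in $J_jY_j^-$ changes by a factor in $[\gamma^{-1},\gamma]$. The terms of (16) with $j\le Mk$ vanish. Conclude with $\log(1+\gamma^2x)\le\gamma^2\log(1+x)$. ∎

**Lemma 7.** Let $n/k_n\asymp\log n$. The number $D_n$ of vertices at level $k_n$ tends to infinity in probability. For some $C$, whp each of them has mass at least $(\log n)^{-C}$.

*Proof.* For fixed $x$ we have $\mathbb E[q_nZ_n;D_n\le x]\le xq_n/q_{k_n}\to0$. Since $q_nZ_n$ converges in law to $W>0$, this forces $\mathbb P(D_n\le x)\to0$.

Fix $s\in(0,s_\rho)$. By (17) and Lemma 3, the sum of $\mu_n(w)^{-s}$ over level $k_n$ has expectation $(\log n)^{O(1)}$. Apply Markov's inequality. ∎

### An embedded branching process

**Lemma 8.** Let $0<a<a_\rho$ and $0<\delta<\min(a,f(a))$. For every sufficiently large fixed $l$ there are sets $\mathcal G_n$ of vertices at level $l$, determined by the levels $\ge l$, such that whp
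$$|\mathcal G_n|\ge n^{f(a)-2\delta},\qquad n^{-a-2\delta}\le\mu_n(w)\le n^{-a+2\delta}\quad\text{for all }w\in\mathcal G_n .$$

*Proof.* Choose $M$ so that $\gamma^2(a+\delta/2)\le a+\delta$ and $\gamma^{-2}(a-\delta/2)\ge a-\delta$. Let $K>M$ be a large integer.

For $u$ at level $Kk$, call a descendant $w$ at level $k$ *good* if
$$K^{-a-\delta}\le\mu(w|u)\le K^{-a+\delta}$$
holds for *every* replacement of the subtrees rooted at level $k$. Goodness depends only on the subtree of $u$ between levels $Kk$ and $k$.

By Lemma 6 and (17), the mean number of good descendants is at least
$$\frac{q_k}{q_{Kk}}\prod_{j=k+1}^{Mk}(1-p_j)\ \inf_y\mathbb P\big(K^{a-\delta/2}\le I_{Mk,Kk}(y)\le K^{a+\delta/2}\big).$$
By Lemma 4, if $K$ is large, the infimum is at least $K^{-\Gamma(a)-\delta/2}$ for all $k$. The factor in front of it tends to $K^mM^{-\kappa}$ as $k\to\infty$. Fix such a $K$ with $K^{\delta/2}M^{-\kappa}\ge4$, and put $\theta=K^{f(a)-\delta}>1$. Then the mean is at least $3\theta$ for all $k\ge k_0$, for some $k_0$.

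The total number $D$ of descendants of $u$ at level $k$ satisfies $D=\mathbb E[q_kZ_{Kk}\mid D]$. By (F1), these variables are uniformly integrable in $k$. So there is a constant $D_0$ with the following property: if we retain only the first $D_0$ good descendants, the mean number retained is still at least $2\theta$, for all $k\ge k_0$.

By Chebyshev's inequality, $x$ vertices at level $Kk$ have at least $\theta x$ retained descendants, except with probability at most $D_0^2/x$. This holds conditionally on the levels $\geq Kk$.

Fix $l\ge k_0$, and let $i$ be the largest integer with $K^il\le n/\log n$. Start from all $D_n$ vertices at level $K^il$ and perform $i$ rounds of this selection. Let $\mathcal G_n$ be the result. Given $D_n$, we have $|\mathcal G_n|\ge\theta^i$ except with probability at most
$$\frac{D_0^2}{D_n}\sum_{t\ge0}\theta^{-t}.$$
This tends to $0$ in probability by Lemma 7. The mass of each $w\in\mathcal G_n$ relative to its starting ancestor lies between $K^{-i(a+\delta)}$ and $K^{-i(a-\delta)}$. Since $K^i=n^{1-o(1)}$, the second part of Lemma 7 finishes the proof. ∎

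### Conclusion

Let $a<a^*$ satisfy $f(a)>0$, and let $\delta>0$ be small. We show that whp
$$N_n([a-4\delta,a+4\delta])\ge n^{f(a)-4\delta}. \tag{18}$$

*Case $a<a_\rho$.* Take $\mathcal G_n$ from Lemma 8. Given the levels $\ge l$, its members carry independent copies of $\mathsf T_l$. Each copy has at most $2/q_l$ leaves with probability at least $1/2$. It then contains a leaf of relative mass in $[q_l/2,1]$. As $l$ is fixed, (18) follows from the law of large numbers.

*Case $a\ge a_\rho$.* Here (T) holds and $s_\rho<\infty$. Assume $4\delta<f(a)$. Choose $a'<a_\rho$ so that $b=a-a'$ satisfies $f(a')-s_\rho b>f(a)-\delta$. Take $\mathcal G_n$ from Lemma 8 for $a'$, with $l>b/\delta$.

Continue the selection through the last $l$ levels. At each step, keep all children of those selected vertices that have between $n^{b/l}$ and $n^{(b+\delta)/l}$ children. We claim that after $t$ steps there are whp at least
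$$n^{f(a')-2\delta-ts_\rho b/l-o(1)}$$
selected vertices. Suppose this holds for some $t<l$. The number of selected vertices with the required degree is conditionally binomial. By (12) its mean is at least
$$n^{f(a')-2\delta-(t+1)s_\rho b/l-b/l-o(1)}\ge n^{f(a)-4\delta-o(1)}\to\infty.$$
So whp it is at least half its mean. Multiplying by $n^{b/l}$ gives the claim for $t+1$.

In the last $l$ levels, the conductance through any child lies in $[1/l,1]$. So each of $d$ siblings receives a fraction between $1/(ld)$ and $l/d$ of the parent's mass. Thus every selected leaf has $|d_n(v)-a|\le3\delta+o(1)$. The claim with $t=l$ now gives (18).

Statements (15) and (18), with the continuity of $f$, prove (i). Taking $a$ just above $a_-$ proves (ii). Under (T), taking $a$ just below $a_+$ gives $\max_vd_n(v)\to a_+$.

For the upper bound on $\sum_v\mu_n(v)^t$, cover $[a_--\delta,a_++\delta]$ by finitely many intervals of length $\delta$ and apply (15) to each. For the lower bound, apply (18) at any $a\in(a_-,a_+)$. Letting $\delta\to0$ proves (iii). ∎

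### Proof of Corollary 4

For $\alpha=2$ we have $J=\mathcal C$, $m=1$ and $\kappa=2$. Put $c=\mathbb E\mathcal C$. Since $\int_0^1(u+(1-u)/S)^{-2}du=S$, equation (2) gives $\mathbb E\mathcal C^2=2c$. For $x>0$, direct computation gives
$$\mathcal L_1(1+xy)=x+(2c-x)y,$$
$$\mathcal L_2(1+xy+2cy^2)=x+(8c-x)y+2cxy^2 .$$
These are eigenvalue equations when $x^2+x=2c$ and $x^2+x=8c$, respectively. By Proposition 1(a),
$$\Lambda(1)=\tfrac12\big(\sqrt{1+8c}-1\big),\qquad\Lambda(2)=\tfrac12\big(\sqrt{1+32c}-1\big).$$
Hence $\Lambda(2)<\sqrt{8c}<2\Lambda(1)+1$.

Let $g(s)=(1+\Lambda(s))/s$ on $(0,\infty)$. It diverges at both ends. Its derivative has the sign of $s\Lambda'(s)-\Lambda(s)-1$, which is strictly increasing. So $g$ decreases strictly up to a unique minimizer $s_*$, and then increases. We have shown $g(2)<g(1)$, so $s_*>1$. Finally $a_+=g(\min(p-1,s_*))$. Take $p_c=1+s_*$. ∎

## 7. Proof of Theorem 3

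In this section $\phi,\chi,F,\nu$ are taken at $s=0$. Thus $\omega=1$ and $\phi(1)=0$. By (3), $b_n=\mathbb E\log I_n$.

By (6), (9) and (11), uniformly in $y$,
$$\mathbb E\big[\log(1+J_jy_j)+\phi(\tau_{J_j}y_j)\big]=\phi(y)+\frac{\lambda_\alpha+o(1)}j. \tag{19}$$
Summing along the recursion gives $b_n\sim\lambda_\alpha\log n$.

**Step 1: dependence on the starting point.** Put $\phi_{j,n}(y)=\mathbb E\log\big(I_{j,n}(y)/I_{j,n}(1)\big)$. We show that
$$\|\phi_{j,n}-\phi\|_\infty\to0\quad\text{as }j\to\infty\text{ and }n/j\to\infty. \tag{20}$$

Let $Y_i(y)$ be the solution of (4) with $Y_j=y$. We claim that
$$1-j/i\le Y_i(y)/Y_i(1)\le1\qquad(i\ge j).$$
The upper bound holds by monotonicity. The lower bound is trivial for $i=j$. If it holds for $i-1$, then, with $u=Y_{i-1}(1)\le1$,
$$\frac{Y_i^-(y)}{Y_i^-(1)}\ge1-\frac{ju}{(i-1)u+1}\ge1-\frac ji .$$
Applying $\tau_x$ can only increase this ratio, because $\tau_x(y)/y$ is nonincreasing in $y$. This proves the claim.

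Fix an integer $K\ge2$ and let $l=Kj\le n$. Since $I_{l,n}$ is affine with nonnegative coefficients,
$$\big|\log I_{l,n}(Y_l(y))-\log I_{l,n}(Y_l(1))\big|\le\log\frac K{K-1}.$$
Summing (19) from $j+1$ to $l$ gives
$$\mathbb E\log I_{j,l}(y)=\phi(y)-\mathbb E\phi(Y_l(y))+\lambda_\alpha\log K+o(1).$$
Subtracting the same identity at $y=1$, we obtain
$$\|\phi_{j,n}-\phi\|_\infty\le\frac{\|\phi'\|_\infty}K+\log\frac K{K-1}+o(1).$$
Letting $K\to\infty$ proves (20).

**Step 2: the limit theorem on the spine.** Let $\mathcal F_j=\sigma(J_1,\dots,J_j)$. Let $\Delta_j$ be the increments of the martingale $\mathbb E[\log I_n\mid\mathcal F_j]$, for $j\le n$. By (4),
$$\Delta_j=F_{j,n}(Y_j^-,J_j)-\mathbb E[F_{j,n}(Y_j^-,J_j)\mid\mathcal F_{j-1}],$$
where $F_{j,n}$ is defined like $F$, with $\phi_{j,n}$ in place of $\phi$. Writing $I_{j,n}(y)=A_0+A_1y$, we have
$$F_{j,n}(y,x)=\mathbb E\log\frac{A_0(1+xy)+A_1y}{A_0+A_1y}\in[0,\log(1+x)].$$
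By (5), each conditional moment of $F_{j,n}(Y_j^-,J_j)$ is $O(1/j)$. In particular, $\sum_j\mathbb E\Delta_j^4=O(\log n)$.

By (6) and (20), uniformly for $\log n\le j\le n/\log n$,
$$\mathbb E[\Delta_j^2\mid\mathcal F_{j-1}]=\frac{\nu(Y_{j-1})+o(1)}j .$$
The other indices contribute $O(\log\log n)$ to the sum of the conditional variances.

By (10), $\nu=\sigma^2-\mathcal L_0\chi$. By (11),
$$\sum_{j\le n}\frac{\mathcal L_0\chi(Y_{j-1})}j=\chi(Y_n)-\chi(Y_0)-\sum_{j\le n}\big(\chi(Y_j)-P_j^0\chi(Y_{j-1})\big)+o(\log n).$$
The last sum is a martingale. Its increments are bounded, and are $O(1/j)$ on $\{J_j=0\}$, so its variance is $O(\log n)$. Therefore
$$\frac1{\log n}\sum_{j\le n}\mathbb E[\Delta_j^2\mid\mathcal F_{j-1}]\to\sigma^2\quad\text{in probability}.$$
This convergence and the fourth moment bound imply the hypotheses of the martingale central limit theorem [HH, Corollary 3.1]. Hence
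$$\mathbb P\big(\log I_n\le b_n+x\sigma\sqrt{\log n}\big)\to\Phi(x). \tag{21}$$

**Step 3: from the spine to the tree.** Let $l=\lfloor n/\log n\rfloor$. For $w$ at level $l$, let $Z^w$ be the number of leaves below $w$. Let $N^w$ be the number of these leaves $v$ with
$$-\log\mu(v|w)\le b_l+x\sigma\sqrt{\log l}.$$
Given the levels $\ge l$, the pairs $(q_lZ^w,q_lN^w)$ are i.i.d. By (F1), they are uniformly integrable in $l$. By (3) and (21), their means tend to $(1,\Phi(x))$. By Lemma 7, their number tends to infinity in probability. The weak law of large numbers gives
$$\sum_wN^w\Big/\sum_wZ^w\to\Phi(x)\quad\text{in probability}.$$

Lemma 7 also shows that whp $\log\mu_n(v)=\log\mu(v|w)+O(\log\log n)$ for every leaf $v$, where $w$ is its ancestor at level $l$. By (5), $0\le b_n-b_l\le C\log(n/l)=O(\log\log n)$. Both errors are $o(\sqrt{\log n})$. Since $\log l\sim\log n$ and $\Phi$ is continuous, the theorem follows. ∎
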